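\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The optimality of deterministic delegation\\ in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the optimal delegation problem with any number of decisions, general smooth preferences and a general smooth prior, when the agent's favorite option identifies her preferences and the conflict of interest is small. Among all stochastic mechanisms, the unique optimum is a deterministic delegation set. No comparison of risk attitudes is needed. We characterize the set, show that it obeys the Ally Principle, and give a condition under which a principal who holds only a veto can implement it. Neither hypothesis can be dropped. A stochastic veto can beat every delegation set for all small conflicts if the agent's taste for the status quo is private. It can also do so with three decisions, quadratic losses, a constant bias and a log-concave prior.

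\bigskip
\textbf{Keywords:} Optimal delegation, Multidimensional screening, Veto delegation, Stochastic mechanism

\textbf{JEL Classification:} D82, D86
\end{abstract}

\clearpage
{\small\tableofcontents}
\clearpage

\section{Introduction}\label{sec-intro}

Organizations that cannot pay their experts for good advice usually control them in one of two ways. They list the options the expert may choose, as in Holmstr\"om (1984), or they keep the right to reject her proposal. A mechanism designer has more instruments, since he can respond to every report with a lottery. Hu and Lei (2022) show that lotteries matter when the agent's preferences do not depend on the state. If the principal is the more risk-averse player, he optimally vetoes proposals at random. They leave open how the answer changes without these two assumptions. Behind their question is a central one in the theory of delegation: when are the simple institutions we observe as good as any mechanism?

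With one decision there are two classical answers. An interval is the best delegation set if the conflict of interest is small (Alonso and Matouschek, 2008). With quadratic losses and a constant bias, lotteries are useless if the prior is log-concave (Kov\'a\v{c} and Mylovanov, 2009; Kleiner, Moldovanu and Strack, 2021). To our knowledge, neither answer has a counterpart with several decisions. There we have solved examples, results for special classes of priors, and conditions for checking a candidate. These rely on an agent whose payoff is affine in the state.

We show that the first answer holds in every dimension, against all stochastic mechanisms, and without functional-form assumptions. Suppose that the primitives are smooth and that the agent's favorite option identifies her preferences. For every conflict below a positive threshold, the \emph{unique} optimal mechanism lets her choose from a set (Proposition~\ref{prp-main}). The conclusion is exact. The principal never randomizes, whatever the players' risk attitudes, and he elicits none of the information that matters to him alone.

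The optimal set is the set of the agent's possible favorites with a thin layer removed. The layer lies where her bias points outward, and its depth is about twice the outward bias (Proposition~\ref{prp-char}). The set shrinks as the conflict grows (Proposition~\ref{prp-ally}). If each option is worse than the status quo in some state, veto delegation attains this optimum with no commitment at all (Corollary~\ref{cor-veto}).

We also show that the second answer does not extend. With three decisions, there is a log-concave prior under which a stochastic veto beats every delegation set, although losses are quadratic and the bias is constant (Proposition~\ref{prp-lc}).

\subsection{Motivating example}

A manager (agent) advises a board (principal) on two investments $a=(a_1,a_2)$. Her favorite plan $\theta$ is uniformly distributed on the unit disk, and her payoff is $-\frac12|a-\theta|^2$. The board's favorite plan is $\theta-(\eps,0)$, and its loss has the same form. Doing nothing gives each player $-\frac14$.

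A natural rule is a ceiling on $a_1$. But any ceiling worth imposing binds with probability $O(\eps^{3/2})$, and so improves on full discretion by only $O(\eps^{7/2})$. The board does better by making the ceiling depend on $a_2$. Near the boundary point $(\cos\phi,\sin\phi)$, with $|\phi|<\pi/2$, it should forbid a layer of depth $2\eps\cos\phi+O(\eps^2)$. The permitted set is close to a lens, the intersection of the disk with its translate by $(-2\eps,0)$. The gain is $8\eps^3/(9\pi)+O(\eps^4)$.

The board could also threaten to veto ambitious plans with small probability, or add noise to them. For small $\eps$, our main result says that any such use of chance does strictly worse than the best permitted set. The same is true if the disk, the density and the loss functions are replaced by other smooth ones.

\subsection{Literature}\label{sec-lit}

Our main result extends that of Alonso and Matouschek (2008) on sufficiently aligned preferences. They study deterministic mechanisms for one decision and a principal with generalized quadratic payoffs. Kov\'a\v{c} and Mylovanov (2009), Amador and Bagwell (2013), and Kolotilin and Zapechelnyuk (2025) give conditions for optimality in one dimension that allow for lotteries or money burning. We use the Lagrangian method common in this literature. As in Rochet and Chon\'e (1998), the multiplier becomes a vector field.

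The closest paper is Kleiner (2026). For an agent whose payoff is affine in a multidimensional state, he gives necessary and sufficient conditions for a given mechanism to be optimal. They include conditions on the pooling segments of a smooth convex delegation set, to which our equation \eqref{eq-euclid} corresponds. He proves that optimal mechanisms are deterministic when virtual values are positive in the interior of the type space and negative only on one face. He also shows that they randomize when the principal cares little about decisions on which the players agree. We prove that a set satisfying the optimality conditions \emph{exists}, for general priors and biases and outside the affine class. Our counterexample differs from his randomization result in that both players have the same loss function.

Frankel (2016) shows that a half-space is optimal in a Gaussian model with constant biases. Koessler and Martimort (2012) study two decisions and a scalar state. Alonso, Gan and Hu (2026) obtain convex delegation sets from a max-min criterion. Lahr and Niemeyer (2024), building on Manelli and Vincent (2007), show that optimal mechanisms in multidimensional linear screening can be nearly arbitrary. Against this background, it is notable that one simple form is optimal on a whole neighborhood of aligned preferences. The triangle used in our counterexample is in the spirit of their indecomposable menus.

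Dessein (2002), Marino (2007) and Lubensky and Schmidbauer (2018) compare veto delegation with full delegation. Mylovanov (2008) shows that, with one decision, a veto with a suitable default implements the optimal delegation outcome. Corollary~\ref{cor-veto} is a multidimensional result of this kind.

Finally, the frontier of the optimal set solves a fully nonlinear equation whose ellipticity degenerates. We solve it with an energy estimate of the kind used by Moser (1966) and Kohn and Nirenberg (1967), combined with the Galerkin argument of Kato (1984). The proof is given in full.

\section{Model}\label{sec-model}

A principal (he) chooses an option from $A=X\cup\{a_0\}$, where $X\subset\R^n$ is compact and $a_0$ is the status quo. An agent (she) privately observes the state $(\theta,\omega)$. Her \emph{type} $\theta\in\Theta\subset\R^n$ determines her preferences. The component $\omega$ lies in an arbitrary standard Borel space and matters only to the principal. The agent's payoff is $v(a,\theta)$ and the principal's is
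\[
u(a,\theta,\omega)=v(a,\theta)+\eps\, w(a,\theta,\omega).
\]
The number $\eps>0$ measures the conflict of interest. Write $\bar w(a,\theta)=\E[w(a,\theta,\omega)\mid\theta]$. Subscripts denote derivatives, and ``smooth'' means having a $C^\infty$ extension to a neighborhood.

\begin{assumption}[Smoothness]\label{as-smooth}
$\Theta$ is the closure of a bounded open set with smooth boundary $M$. The type has a smooth density $f>0$ on $\Theta$. The functions $v$ and $\bar w$ are smooth on $X\times\Theta$, and $v(a_0,\cdot)$ is smooth. The function $w$ is bounded and Borel, with bounded first and second derivatives in $a$ on the interior of $X$.
\end{assumption}

\begin{assumption}[Responsiveness]\label{as-resp}
$\Theta$ lies in the interior of $X$. For every $\theta\in\Theta$, the unique maximizer of $v(\cdot,\theta)$ on $A$ is $\theta$, and $G(\theta):=-v_{aa}(\theta,\theta)$ is positive definite.
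\end{assumption}

Assumption~\ref{as-resp} labels each type by her favorite option. After relabeling, it covers any model in which the favorite option is a nondegenerate interior maximum and a one-to-one function of the type with nonsingular Jacobian. We assume no global concavity or single-crossing property.

We normalize $v(\theta,\theta)=0$. Differentiating $v_a(\theta,\theta)=0$ shows that the matrix $v_{a\theta}=(\partial^2v/\partial a_i\partial\theta_j)$ equals $G(\theta)$ at $a=\theta$. Let $\n(x)$ be the outward unit normal at $x\in M$, and define the \emph{bias} and the \emph{outward bias} by
\[
\beta(\theta):=-G(\theta)^{-1}\bar w_a(\theta,\theta),\qquad b(x):=\beta(x)\cdot\n(x).
\]
A principal who knew $\theta$ would choose $\theta-\eps\beta(\theta)+O(\eps^2)$.

A \emph{mechanism} is a Borel map $m$ from states to lotteries on $A$. We extend payoffs to lotteries by taking expectations. The mechanism is \emph{incentive compatible} if
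\[
v(m(\theta,\omega),\theta)\ge v(m(\theta',\omega'),\theta)\quad\text{for all states }(\theta,\omega),(\theta',\omega').\tag{IC}
\]
It is \emph{optimal} if it maximizes the principal's expected payoff subject to (IC).

\subsection{Delegation sets}

To \emph{delegate} a compact set $D$ is to give each type her favorite option in $D$ with certainty.

\begin{proposition}\label{prp-main}
Under Assumptions \ref{as-smooth} and \ref{as-resp}, there is $\bar\eps>0$ such that the following holds for every $\eps\in(0,\bar\eps]$. There is a compact set $D\subset\Theta$ in which each type $\theta$ has a unique favorite $a^*(\theta)$. An incentive-compatible mechanism is optimal if and only if, in almost every state, it chooses $a^*(\theta)$ with probability one.
\end{proposition}

The threshold depends on $w$ only through bounds on $w$, $\bar w$ and finitely many derivatives. Hence $w$ may itself vary with $\eps$, as long as these bounds are uniform.

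The proof rests on the next lemma, which is proved in Appendices \ref{app-main} and \ref{app-pde}. Throughout, $O(\cdot)$ terms are uniform in the state.

\begin{lemma}\label{lem-mult}
For all small $\eps$ there are a compact set $D\subset\Theta$, in which each type has a unique favorite $a^*(\theta)$, and a Lipschitz field $\lambda\colon\Theta\to\R^n$ such that, with $\kappa:=f+\dv\lambda$:
\begin{enumerate}[(a)]
\item $a^*(\theta)-\theta$ and $\lambda(\theta)$ are $O(\eps)$, and $\kappa\ge f/4$ almost everywhere;
\item $\kappa v_a+\eps f\bar w_a+v_{a\theta}\lambda=0$ at $(a^*(\theta),\theta)$ for almost every $\theta$;
\item $\lambda(x)\cdot\n(x)\le0$ for all $x\in M$, with equality if $a^*(x)\neq x$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prp-main}]
Define
\[
\tilde\lambda(\theta,\omega):=\lambda(\theta)-\eps f(\theta)\,v_{a\theta}^{-1}(w_a-\bar w_a),
\]
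with the derivatives evaluated at $a=a^*(\theta)$. Then $\tilde\lambda=O(\eps)$ and $\E[\tilde\lambda\mid\theta]=\lambda$. For $a\in A$ let
\[
H(a,\theta,\omega):=\kappa(\theta)v(a,\theta)+\eps f(\theta)w(a,\theta,\omega)+\tilde\lambda(\theta,\omega)\cdot v_\theta(a,\theta).
\]

We claim that $a^*(\theta)$ is the unique maximizer of $H$ on $A$ in almost every state. By compactness there are $\delta,c>0$, independent of $\theta$, with the following properties. The closed $\delta$-ball around $\theta$ lies in the interior of $X$, $v_{aa}\le-cI$ on this ball, and $v\le-c$ at every other option, including $a_0$. By (a), $H/\kappa-v$ is $O(\eps)$ on $A$, and so is its Hessian on the ball. For small $\eps$, therefore, $H$ is strictly concave on the ball and is higher at $a=\theta$ than anywhere outside it. By (a) and (b), $a^*(\theta)$ is a critical point of $H$ in the ball. This proves the claim.

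Now let $m$ be incentive compatible. The agent's payoff $U(\theta):=v(m(\theta,\omega),\theta)\le0$ does not depend on $\omega$. It is Lipschitz, being a supremum of uniformly Lipschitz functions. At each interior point of differentiability, (IC) gives $\nabla U(\theta)=v_\theta(m(\theta,\omega),\theta)$ for every $\omega$. Thus, almost everywhere,
\[
\E[H(m(\theta,\omega),\theta,\omega)\mid\theta]=f\,\E[u(m(\theta,\omega),\theta,\omega)\mid\theta]+\dv(U\lambda).
\]
By the divergence theorem, the principal's expected payoff is
\[
\int_\Theta\E[H(m(\theta,\omega),\theta,\omega)\mid\theta]\,d\theta-\int_M U\,\lambda\cdot\n .
\]
The first integral is maximized exactly when $m$ chooses $a^*(\theta)$ in almost every state. By (c), the second integral is nonnegative, and it is zero when $D$ is delegated. The result follows.
\end{proof}

The function $\kappa$ is the weight that the principal puts on the agent's payoff once incentives are taken into account. The construction shows that it is about $f$ for unconstrained types and about $f/2$ for constrained types. It stays away from zero as $\eps\to0$, while the other terms of $H$ vanish. A lottery or a veto hurts the agent, and its incentive benefit is too small to make up for that.

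\subsection{Remarks on the status quo option}

The optimal mechanism never chooses the status quo, but the status quo can enforce it. In the \emph{veto game}, the agent proposes some $a\in X$. The principal, who has no commitment power, then chooses between $a$ and $a_0$.

\begin{corollary}\label{cor-veto}
Suppose also that for each $a\in X$ some type strictly prefers $a_0$ to $a$. For all small $\eps$, the veto game has a perfect Bayesian equilibrium whose outcome is the optimal mechanism.
\end{corollary}

\begin{proof}
Let the agent propose $a^*(\theta)$, and let the principal accept exactly the proposals in $D$. Since $v(a^*(\theta),\theta)=O(\eps^2)$ and $v(a_0,\theta)\le-c$, both players prefer $a^*(\theta)$ to $a_0$ in every state when $\eps$ is small. So the agent's strategy is optimal, and so is acceptance on the path. By compactness, $\min_{a\in X}\max_\theta[v(a_0,\theta)-v(a,\theta)]>0$. Hence, for small $\eps$, each $a\notin D$ is worse than $a_0$ for the principal in some state. Let him believe in that state after the proposal $a$.
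\end{proof}

The equilibrium uses skeptical beliefs off the path, and there may be others. Every equilibrium induces an incentive-compatible mechanism, so none is better for the principal.

\section{Characterization}\label{sec-char}

We maintain Assumptions \ref{as-smooth} and \ref{as-resp} and take $\eps\le\bar\eps$, reducing $\bar\eps$ where necessary.

\subsection{Analysis}

\begin{proposition}\label{prp-char}
The optimal delegation set is
\[
D_\eps=\Theta\setminus\{x-s\,\n(x):x\in M,\ 0\le s<y_\eps(x)\},
\]
where $y_\eps\in C^3(M)$ solves the frontier equation \eqref{eq-F} in the Appendix and satisfies
\[
\|y_\eps\|_{C^3}=O(\eps),\qquad y_\eps(x)=2\eps\,b(x)\,\big(1+O(\eps)\big).
\]
Types in $D_\eps$ get their favorite options. The other types are pooled along curves, each of which ends at the frontier option chosen by its members.
\end{proposition}

\begin{proof}
See Appendix~\ref{app-main}.
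\end{proof}

The factor of two has a familiar explanation. The types who pool at a frontier option are spread almost evenly across the layer. On average their favorites lie half its depth beyond the frontier, and this offsets the outward bias. To first order, the depth depends on neither the density nor the way the agent trades off the decisions.

The exact frontier depends on both, and also on its own curvature. Suppose $v=-\frac12|a-\theta|^2$ and $w=-\beta(\theta)\cdot(a-\theta)$ on $X$. Let $p$ be a frontier point with unit normal $\nu$ and principal curvatures $k_i$. Its pool is the segment from $p$ to a point $p+R\nu\in M$, and the frontier equation reads
\begin{equation}\label{eq-euclid}
\frac{\nu\cdot\n}{R}\int_0^R r\,\big[f+\eps\dv(f\beta)\big](p+r\nu)\prod_{i=1}^{n-1}\frac{1+rk_i}{1+Rk_i}\,dr=\eps f\,\beta\cdot\n ,
\end{equation}
with $\n$ and the right side evaluated at $p+R\nu$. For $n=1$ this is the usual first-order condition for a cap. For $n\ge2$ it is a second-order partial differential equation. The curvatures enter with weight of order $R^2$, which vanishes where the bias is tangent to $M$. With a constant bias such points always exist. This degeneracy is the main obstacle to proving Lemma~\ref{lem-mult}.

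\begin{corollary}\label{cor-convex}
If $\Theta$ is convex and $M$ has positive principal curvatures, then $D_\eps$ is convex.
\end{corollary}

\begin{proof}
The hypersurface $\{x-y_\eps(x)\n(x):x\in M\}$ is $C^2$-close to $M$, so it bounds a convex body. The set $D_\eps$ is the intersection of that body with $\Theta$.
\end{proof}

For $n=1$ the corollary gives interval delegation, now for general preferences and against all lotteries. Smoothness of $M$ matters for convexity, since the optimal set in Kleiner's (2026) example on a square is not convex.

\subsection{When are restrictions valuable?}

Let $\gamma(x):=\n(x)\cdot G(x)^{-1}\n(x)$ and $b_+:=\max\{b,0\}$.

\begin{proposition}\label{prp-value}
Full discretion is optimal if and only if $b\le0$ everywhere on $M$. The principal's gain from the optimal mechanism over full discretion is
\[
\frac23\,\eps^3\int_M\frac{f\,b_+^3}{\gamma}+O(\eps^4).
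\]
\end{proposition}

\begin{proof}
See Appendix~\ref{app-value}.
\end{proof}

Only the bias at the boundary determines whether to restrict the agent. A nonzero constant bias points outward somewhere, so it always calls for a restriction. The restriction is worth more where $\gamma$ is small, that is, where moving inward is costly to the players.

\subsection{Comparative statics}

The Ally Principle says that a more aligned agent receives more discretion. It fails in Hu and Lei (2022), and it can fail with one decision when the optimal set is not an interval (Alonso and Matouschek, 2008). Here it holds in the sense of set inclusion.

\begin{proposition}\label{prp-ally}
Fix $v$, $w$ and the prior, and let $0<\eps<\eps'\le\bar\eps$. Then $y_\eps(x)<y_{\eps'}(x)$ wherever $b(x)>0$. Hence $D_{\eps'}\subset D_\eps$, and every type is weakly better off under the smaller conflict.
\end{proposition}

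\begin{proof}
See Appendix~\ref{app-ally}.
\end{proof}

The expansion in Proposition~\ref{prp-char} does not imply this when $\eps'$ is very close to $\eps$. The proof uses the ellipticity of the frontier equation instead.

\section{Discussions}\label{sec-disc}

Following Hu and Lei (2022), call a mechanism a \emph{veto mechanism} if each of its lotteries is supported on $a_0$ and at most one other option. We show that if either responsiveness or smallness of the conflict fails, a veto mechanism can strictly beat all deterministic ones.

\subsection{Scenario 1: a private taste for the status quo}

Let $\theta$ be uniform on $[0,1]$, let $X=[-1,2]$, and let $\omega\in\{0,1\}$ be an independent fair coin. On $X$, let $v=-\frac12(a-\theta)^2$ and $w=-\omega(a-\theta)$. The agent is thus biased only when $\omega=1$. We depart from the model in one respect: both players get $-3$ from the status quo if $\omega=0$, and $-36$ if $\omega=1$. The agent's favorite option then no longer identifies her preferences.

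\begin{proposition}\label{prp-private}
In this environment, for every small $\eps>0$, a veto mechanism is strictly better than every deterministic mechanism.
\end{proposition}

\begin{proof}
Every type prefers each option in $X$ to $a_0$. So a deterministic incentive-compatible mechanism chooses $a_0$ either always or never. In the first case the principal's payoff is negative. In the second, Proposition~\ref{prp-value} applies with $\beta=1/2$ and bounds his payoff by $\eps^3/12+O(\eps^4)$.

Now approve every proposal in $[0,1-2\eps]$, and veto proposals in $(1-2\eps,1]$ with probability $\eps^2/18$. When $\omega=1$, the risk of a veto costs the agent at least $2\eps^2$, so she stays within the cap. These states contribute $\frac12\int_0^{2\eps}(\eps r-r^2/2)\,dr=\eps^3/3$. When $\omega=0$ the players agree. They lose nothing if $\theta\le1-2\eps$, and at most $\eps^2/6$ otherwise. These states cost at most $\eps^3/6$. The principal's payoff is at least $\eps^3/6$.
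\end{proof}

A random veto separates agents who want the same option but differ in how much they dislike the status quo.

\subsection{Scenario 2: a conflict that is not small}

With one decision, log-concavity of the prior removes any need for the bias to be small. This is false with three.

\begin{proposition}\label{prp-lc}
Let the options be the points of $\R^3$, with status quo $a_0=(-1,1,0)$. Let
\[
v=-|a-\theta|^2,\qquad u=-|a-\theta+(1,0,0)|^2 .
\]
There is a smooth, positive, log-concave density on a convex body with smooth boundary under which some incentive-compatible veto mechanism gives the principal strictly more than the supremum over deterministic incentive-compatible mechanisms.
\end{proposition}

\begin{proof}
See Appendix~\ref{app-lc}.
\end{proof}

The prior is nearly exponential in the direction of the bias. This makes the principal almost indifferent among many menus, and a small log-concave perturbation can then impose an arbitrary screening objective on the other two coordinates. We choose an objective for which the best menu has three extreme options and a moderate one. The moderate option must be made unattractive without being moved, which requires a lottery.

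\section{Concluding remarks}

When the agent's favorite option identifies her preferences and the conflict is small, a list of permitted options is exactly optimal in any dimension, and a veto can enforce it. Random vetoes of the kind studied by Hu and Lei (2022) require a departure from these conditions, and each of the two departures above can make them valuable.

Several questions remain. We have not computed the threshold $\bar\eps$. Our proof does not cover type spaces with corners, densities that vanish at the boundary, or problems with more decisions than dimensions of the agent's type. We also do not know whether log-concavity rules out lotteries when there are exactly two decisions.

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}
\everypar{\hangindent=1.5em}

Alonso, R., T. Gan, and J. Hu (2026), ``Robust delegation,'' Working Paper, arXiv:2612.19784.

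Alonso, R., and N. Matouschek (2008), ``Optimal delegation,'' \emph{Review of Economic Studies}, 75(1), 259--293.

Amador, M., and K. Bagwell (2013), ``The theory of optimal delegation with an application to tariff caps,'' \emph{Econometrica}, 81(4), 1541--1599.

Dessein, W. (2002), ``Authority and communication in organizations,'' \emph{Review of Economic Studies}, 69(4), 811--838.

Frankel, A. (2016), ``Delegating multiple decisions,'' \emph{American Economic Journal: Microeconomics}, 8(4), 16--53.

Holmstr\"om, B. (1984), ``On the theory of delegation,'' in M. Boyer and R. Kihlstrom (eds.), \emph{Bayesian Models in Economic Theory}, North-Holland.

Hu, X., and H. Lei (2022), ``The optimality of (stochastic) veto delegation,'' Working Paper, arXiv.

Kato, T. (1984), ``Locally coercive nonlinear equations, with applications to some periodic solutions,'' \emph{Duke Mathematical Journal}, 51(4), 923--936.

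Kleiner, A. (2026), ``Optimal delegation in a multidimensional world,'' Working Paper, arXiv:2208.11835, version of September 2026.

Kleiner, A., B. Moldovanu, and P. Strack (2021), ``Extreme points and majorization: Economic applications,'' \emph{Econometrica}, 89(4), 1557--1593.

Koessler, F., and D. Martimort (2012), ``Optimal delegation with multi-dimensional decisions,'' \emph{Journal of Economic Theory}, 147(5), 1850--1881.

Kohn, J.J., and L. Nirenberg (1967), ``Degenerate elliptic-parabolic equations of second order,'' \emph{Communications on Pure and Applied Mathematics}, 20, 797--872.

Kolotilin, A., and A. Zapechelnyuk (2025), ``Persuasion meets delegation,'' \emph{Econometrica}, 93(1), 195--228.

Kov\'a\v{c}, E., and T. Mylovanov (2009), ``Stochastic mechanisms in settings without monetary transfers: The regular case,'' \emph{Journal of Economic Theory}, 144(4), 1373--1395.

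Lahr, P., and A. Niemeyer (2024), ``Extreme points in multi-dimensional screening,'' Working Paper, arXiv:2412.00649.

Lubensky, D., and E. Schmidbauer (2018), ``Equilibrium informativeness in veto games,'' \emph{Games and Economic Behavior}, 109, 104--125.

Manelli, A.M., and D.R. Vincent (2007), ``Multidimensional mechanism design: Revenue maximization and the multiple-good monopoly,'' \emph{Journal of Economic Theory}, 137(1), 153--185.

Marino, A.M. (2007), ``Delegation versus veto in organizational games of strategic communication,'' \emph{Journal of Public Economic Theory}, 9(6), 979--992.

Moser, J. (1966), ``A rapidly convergent iteration method and non-linear partial differential equations I,'' \emph{Annali della Scuola Normale Superiore di Pisa}, 20(2), 265--315.

Mylovanov, T. (2008), ``Veto-based delegation,'' \emph{Journal of Economic Theory}, 138(1), 297--307.

Rochet, J.-C., and P. Chon\'e (1998), ``Ironing, sweeping, and multidimensional screening,'' \emph{Econometrica}, 66(4), 783--826.

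\endgroup
\clearpage

\appendix
\renewcommand{\thesubsection}{\Alph{section}\arabic{subsection}}
\section{Appendix}

\subsection{Proof of Lemma \ref{lem-mult} and Proposition \ref{prp-char}}\label{app-main}

Extend $f$, $v$ and $\bar w$ smoothly to neighborhoods of their domains. For $a$ near $X$, replace $v(a,\theta)$ by $v(a,\theta)-v_a(\theta,\theta)\cdot a$. This changes nothing for $\theta\in\Theta$. It ensures that $v_a(\theta,\theta)=0$ and $v_{a\theta}(\theta,\theta)=G(\theta)$ on a neighborhood of $\Theta$. For $a$ close to $\theta$, let
\[
B(a,\theta):=-v_{a\theta}(a,\theta)^{-1}\bar w_a(a,\theta),\qquad\text{so that } B(\theta,\theta)=\beta(\theta).
\]

\subsubsection*{Step 1: Coordinates attached to a candidate frontier}

Near $M$, let $d$ be the signed distance to $M$, positive outside $\Theta$. Let $\pi$ be the nearest-point projection onto $M$, and extend $\n$ by $\n=\nabla d$. Let $S$ be the restriction of $D\n$ to the tangent space $T_xM$. Take $y\in C^3(M)$, of either sign, with small $C^2$ norm, and set
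\[
p(x):=x-y(x)\n(x),\qquad \nu(x):=\n(x)+(I-y(x)S)^{-1}\nabla y(x).
\]
The hypersurface $\Sigma:=p(M)$ is the zero set of $d+y\circ\pi$, and $\nu(x)$ is the gradient of this function at $p(x)$. Let $\tilde D$ be the compact region that equals $\{d+y\circ\pi\le0\}$ near $M$ and equals $\Theta$ away from $M$.

By the implicit function theorem, for $a$ near $\Theta$ and small $\xi\in\R^n$ there is a unique $\theta=E(a,\xi)$ near $a$ with $v_a(a,\theta)=\xi$. The map $E$ is smooth, $E(a,0)=a$, and $E_\xi=v_{a\theta}^{-1}$. Define
\[
\Psi(x,r):=E(p(x),r\nu(x)),\qquad Z:=\partial_r\Psi=v_{a\theta}(p,\Psi)^{-1}\nu .
\]
Thus $\Psi(x,r)$ is a type whose indifference surface is tangent to $\Sigma$ at $p(x)$.

When $y=0$ and $r=0$ we have $\Psi=x$ and $Z\cdot\n=\gamma>0$. So for $y=0$ and small $r_0$, $\Psi$ embeds $M\times[-r_0,r_0]$ as a neighborhood of $M$. Embeddings are stable under $C^1$ perturbations. Hence, for all $y$ small in $C^2$, $\Psi$ is a $C^2$ embedding whose image contains a fixed neighborhood of $M$. In this image, the complement of $\tilde D$ is $\{r>0\}$, and $d\circ\Psi$ is strictly increasing in $r$.

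We regard $r$ and $Z$ as functions of $\theta=\Psi(x,r)$, and write $P(\theta):=p(x)$. Let $J>0$ be the Jacobian of $\Psi$. Then $\dv(hZ)=J^{-1}\partial_r(Jh)$ for any $C^1$ function $h$.

\subsubsection*{Step 2: The multiplier}

In these coordinates define
\begin{align}
g(\theta)&:=f(\theta)+\eps\dv\big[f(\theta)B(P(\theta),\theta)\big],\notag\\
\kappa(x,r)&:=\int_0^1 s\,g(x,sr)\,\frac{J(x,sr)}{J(x,r)}\,ds,\label{eq-kappa}\\
\lambda&:=\eps fB(P,\theta)-\kappa\,rZ.\label{eq-lambda}
\end{align}
All three are $C^1$. Equation \eqref{eq-kappa} gives $\partial_r(r^2J\kappa)=rJg$, that is, $\kappa=g-J^{-1}\partial_r(rJ\kappa)$. Therefore $\kappa=f+\dv\lambda$. Since $v_a(P,\theta)=r\nu$ and $v_{a\theta}Z=\nu$, multiplying \eqref{eq-lambda} by $v_{a\theta}$ gives
\begin{equation}\label{eq-foc}
\kappa v_a+\eps f\bar w_a+v_{a\theta}\lambda=0\quad\text{at }(P(\theta),\theta).
\end{equation}
This holds for every candidate $y$. We now choose $y$ so that $\lambda\cdot\n=0$ on $M$.

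\subsubsection*{Step 3: The frontier equation}

Write $q=\nabla y(x)$, let $Q=\nabla^2y(x)$ be the Hessian on $M$, and let $z=(y,q,Q)$. The point $\Psi(x,r)$ is a smooth function of $(x,y,q,r)$. The equation $d(\Psi(x,R))=0$ therefore defines a smooth function $R(x,y,q)$. It vanishes when $y=0$, so
\[
R=y\,\rho(x,y,q),\qquad \rho\text{ smooth},\qquad \rho(x,0,0)=1/\gamma(x).
\]

For $\tau\in T_xM$ we have $D_x\Psi\,\tau=E_a\,Dp\,\tau+rE_\xi\,D\nu\,\tau$. Here $Dp$ depends only on $(x,y,q)$, and $D\nu$ equals $(I-yS)^{-1}Q$ plus terms that depend only on $(x,y,q)$. So $D\Psi$ depends on $Q$ only through the product $\tilde Q=rQ$. The same is then true of $J$ and of $DP=(Dp,0)(D\Psi)^{-1}$. Thus $J$ and $g$ are smooth functions of $(x,y,q,r,\tilde Q,\eps)$, and
\[
\partial_Q\log J=r\,\Gamma,\qquad \partial_Q\, g=\eps r\,\Gamma',
\]
for smooth functions $\Gamma,\Gamma'$ whose values are symmetric forms on $T_xM$.

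We compute $\Gamma$ at $z=0$, $r=0$. When $y$, $q$ and $r$ vanish, $D\Psi$ sends $\tau$ to $\tau+G^{-1}\tilde Q\tau$ and sends $\partial_r$ to $G^{-1}\n$. At $\tilde Q=0$ we get $J=\gamma$. The differential of $\log J$ in $\tilde Q$ there is $\tr(\Pi G^{-1}\tilde Q)$, where $\Pi$ is the projection onto $T_xM$ along $G^{-1}\n$. So $\Gamma$ equals
\[
\Gamma_0:=\Pi G^{-1}=G^{-1}-\gamma^{-1}G^{-1}\n\,\n^{\top}G^{-1}.
\]
By the strict Cauchy--Schwarz inequality, $\Gamma_0$ is positive definite on $T_xM$.

Differentiating \eqref{eq-kappa}, with all arguments other than $r$ suppressed, gives $\partial_Q\kappa=-r\mathcal K$, where
\[
\mathcal K:=\int_0^1 s\,\Big\{g(sr)\big[\Gamma(r)-s\Gamma(sr)\big]-\eps s\,\Gamma'(sr)\Big\}\frac{J(sr)}{J(r)}\,ds .
\]
At $z=0$, $r=0$, $\eps=0$ we have $\kappa=f/2$ and $\mathcal K=f\Gamma_0/6$.

The \emph{frontier equation} is $F[y](x):=F(x,y(x),\nabla y(x),\nabla^2y(x),\eps)=0$, where
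\begin{equation}\label{eq-F}
F(x,z,\eps):=-\frac{2}{f(x)}\,\lambda\cdot\n\,\Big|_{\Psi(x,R)}=\frac{2}{f(x)}\big(\kappa RZ-\eps fB\big)\cdot\n\,\Big|_{\Psi(x,R)} .
\end{equation}
The function $F$ is smooth near $z=0$, $\eps=0$, and it has two properties there:
\begin{enumerate}[(F1)]
\item $F=y\,\varphi(x,z,\eps)-2\eps b(x)$, with $\varphi$ smooth and $\varphi(x,0,0)=1$;
\item $F_Q=-y^2\mathcal A(x,z,\eps)$, with $\mathcal A$ smooth and positive definite.
\end{enumerate}
For (F1), note that $y=0$ implies $R=0$ and $p=\Psi=x$, so $F=-2\eps b(x)$. Hence $F+2\eps b$ is $y$ times a smooth function. At $z=0$, $\eps=0$, that function equals $(2/f)\kappa\rho\,Z\cdot\n=1$. For (F2), note that only $\kappa$ depends on $Q$ in \eqref{eq-F}. So $\mathcal A=(2/f(x))\rho^2(Z\cdot\n)\mathcal K$.

\begin{lemma}\label{lem-pde}
If $F$ satisfies (F1) and (F2), then for all small $\eps$ the equation $F[y]=0$ has a solution $y\in C^3(M)$ with $\|y\|_{C^3}=O(\eps)$.
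\end{lemma}

We prove this in Appendix~\ref{app-pde}. Fix such a solution $y=y_\eps$. By (F1),
\begin{equation}\label{eq-y}
y=2\eps b/\varphi=2\eps b\,(1+O(\eps)).
\end{equation}
In particular, $y$, $R$ and $b$ have the same sign at every point of $M$.

\subsubsection*{Step 4: Verification}

Let $D:=\Theta\cap\tilde D$, which is the set in Proposition~\ref{prp-char}. By Step 1,
\begin{equation}\label{eq-layer}
\Theta\setminus D=\{\Psi(x,r):b(x)>0,\ 0<r\le R(x)\},
\end{equation}
and $p(x)\in D$ when $b(x)>0$. A type in $D$ chooses $a^*(\theta)=\theta$.

We claim that a type $\theta=\Psi(x,r)\in\Theta\setminus D$ has $p(x)$ as her unique favorite in $\tilde D$, and hence in $D$. For small $\eps$, $\tilde D$ lies in the interior of $X$. Let $a$ maximize $v(\cdot,\theta)$ on $\tilde D$. Assumption~\ref{as-resp} and compactness give $c'>0$ with $v(a,\theta)\le-c'|a-\theta|^2$ on $X\times\Theta$. Since $v(a,\theta)\ge v(p(x),\theta)=O(\eps^2)$, we get $|a-\theta|=O(\eps)$. The only critical point of $v(\cdot,\theta)$ that close to $\theta$ is $\theta$ itself, which is not in $\tilde D$. So $a=p(x')$ for some $x'\in M$, and the Lagrange condition gives $v_a(a,\theta)=r'\nu(x')$ with $r'=O(\eps)$. Thus $\theta=\Psi(x',r')$. As $\Psi$ is one-to-one, $x'=x$.

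Define $\lambda:=\eps f\beta$ on $\tilde D$, and use \eqref{eq-lambda} where $r>0$. The two definitions agree on $\Sigma$, where $r=0$ and $P(\theta)=\theta$. Each is $C^1$ up to $\Sigma$, so $\lambda$ is Lipschitz on $\Theta$. We check the three parts of Lemma~\ref{lem-mult}.

\begin{enumerate}[(a)]
\item On the layer \eqref{eq-layer}, $r=O(\eps)$. So $a^*-\theta$ and $\lambda$ are $O(\eps)$. We have $\kappa=f+O(\eps)$ in the interior of $D$, and $\kappa=f/2+O(\eps)$ on the layer by \eqref{eq-kappa}.
\item On the layer this is \eqref{eq-foc}. On $D$ we have $v_a=0$ and $G\lambda=-\eps f\bar w_a$.
\item A point of $M$ outside $D$ has the form $\Psi(x,R(x))$, and there $\lambda\cdot\n=0$ by the frontier equation. At a point $x\in M\cap D$ we have $y(x)\le0$. Hence $b(x)\le0$ by \eqref{eq-y}, and $\lambda\cdot\n=\eps fb\le0$.
\end{enumerate}
This proves Lemma~\ref{lem-mult}. Proposition~\ref{prp-char} follows from \eqref{eq-y} and \eqref{eq-layer}. The constants here and in the next proof involve only finitely many derivatives of $\bar w$. \qed

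\subsection{Proof of Lemma \ref{lem-pde}}\label{app-pde}

If $n=1$, then $M$ is finite and the implicit function theorem suffices. Let $n\ge2$ and $k=n+6$. On the Sobolev space $H^k(M)$ use the inner product
\[
(y,h):=\int_M\big(yh+\langle\nabla^ky,\nabla^kh\rangle\big),
\]
where $\nabla$ is the covariant derivative. Its norm $\|\cdot\|$ is equivalent to the usual one. As $\dim M=n-1$, this norm bounds all derivatives of order at most $k/2+2$ uniformly, and $H^k$ embeds compactly in $C^3$.

Write $F=y+N$. By (F1), $N$ and $N_z$ vanish at $z=0$, $\eps=0$ for all $x$. By (F2), $N_Q=-y^2\mathcal A$, with $\mathcal A\ge\alpha I$ for some $\alpha>0$ on a neighborhood of $z=0$, $\eps=0$.

\subsubsection*{Step 1: An energy estimate}

We show that there is a constant $C$ such that, for small $\eps$ and smooth $y$ with small norm $\sigma:=\|y\|$,
\begin{equation}\label{eq-energy}
(F[y],y)\ge\sigma^2-C\sigma(\eps+\sigma^2).
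\end{equation}
The value of $C$ may change from line to line.

First, $|N[y]|\le C(\eps+\sigma^2)$, so $\int yN[y]\ge-C\sigma(\eps+\sigma^2)$. Next let $Y:=\nabla^ky$. Apply the chain rule and commute covariant derivatives to obtain
\[
\nabla^k\big(N[y]\big)=N_Q^{ij}\,\nabla_i\nabla_jY+N_q^i\,\nabla_iY+T_1+T_2 .
\]
Here $T_1$ collects the remaining terms that contain $\nabla^{k+1}y$, and $T_2$ contains derivatives of $y$ of order at most $k$.

Each term of $T_1$ is a contraction of $\nabla Y$ with the derivative of $N_Q[y]=-y^2\mathcal A[y]$ along $M$. Since
\begin{equation}\label{eq-key}
|\nabla(N_Q[y])|\le C\big(|y||\nabla y|+y^2\big)\le C\sigma|y|,
\end{equation}
we have $|T_1|\le C\sigma|y||\nabla Y|$.

Each term of $T_2$ is a coefficient $\partial_x^i\partial_z^lN$, possibly multiplied by derivatives of the curvature of $M$, times $l$ derivatives of $y$. At most one of these $l$ factors has order above $k/2+2$. If $l\ge2$, the term has $L^2$ norm at most $C\sigma^2$. If $l=1$, the coefficient is $O(\eps+\sigma)$. If $l=0$, it is $O(\eps+\sigma^2)$. Hence $\|T_2\|_{L^2}\le C(\eps+\sigma^2)$.

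Integrate by parts on the closed manifold $M$. By \eqref{eq-key} and Young's inequality,
\[
\int\langle N_Q^{ij}\nabla_i\nabla_jY+T_1,\,Y\rangle\ \ge\ \alpha\int y^2|\nabla Y|^2-C\sigma\int|y||\nabla Y||Y|\ \ge\ -C\sigma^4 .
\]
Also,
\[
\int\langle N_q^i\nabla_iY,Y\rangle=-\frac12\int\dv(N_q[y])\,|Y|^2\ge-C(\eps+\sigma)\sigma^2 .
\]
Adding these bounds proves \eqref{eq-energy}.

\subsubsection*{Step 2: Passing to a solution}

Let $\sigma=3C\eps$, with $C$ as in \eqref{eq-energy}. For small $\eps$, we then have $(F[y],y)>0$ for all smooth $y$ with $\|y\|=\sigma$.

The operator $\mathcal L:=1+(\nabla^k)^*\nabla^k$ is elliptic, self-adjoint and positive. So $L^2(M)$ has an orthonormal basis of smooth eigenfunctions $h_1,h_2,\dots$ of $\mathcal L$, with positive eigenvalues. Let $V_j$ be the span of the first $j$. Send each $y\in V_j$ with $\|y\|\le\sigma$ to the projection of $F[y]$ on $V_j$, orthogonal with respect to $(\cdot,\cdot)$. This vector field is continuous and points outward on the sphere. By Brouwer's theorem it has a zero $y_j$.

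For $i\le j$ we have $0=(F[y_j],h_i)=\int F[y_j]\,\mathcal Lh_i$, and so $\int F[y_j]h_i=0$. A subsequence of $(y_j)$ converges in $C^3$ to some $y$ with $\|y\|_{C^3}=O(\eps)$. Along it, $F[y_j]\to F[y]$ uniformly. Thus $F[y]$ is orthogonal to every $h_i$, and $F[y]=0$. \qed

\subsection{Proof of Proposition \ref{prp-value}}\label{app-value}

By \eqref{eq-layer}, the layer is empty if $b\le0$ on $M$ and has positive measure otherwise. The first claim then follows from uniqueness in Proposition~\ref{prp-main}.

On the layer, $\theta-P(\theta)=rG(x)^{-1}\n(x)+O(\eps^2)$. The principal's expected gain from type $\theta$ is therefore
\[
v(P,\theta)+\eps\big[\bar w(P,\theta)-\bar w(\theta,\theta)\big]=-\tfrac12\gamma r^2+\eps br+O(\eps^3).
\]
Moreover, $fJ=f(x)\gamma+O(\eps)$ and $R=2\eps b/\gamma+O(\eps^2)$. For $b(x)>0$, integration over $0<r\le R$ gives
\[
f\gamma\Big(\frac{\eps bR^2}{2}-\frac{\gamma R^3}{6}\Big)+O(\eps^4)=\frac23\,\frac{\eps^3fb^3}{\gamma}+O(\eps^4).
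\]
Now integrate over $x$. \qed

\subsection{Proof of Proposition \ref{prp-ally}}\label{app-ally}

Write $y=y_\eps$ and $y'=y_{\eps'}$, and suppose $y\ge y'$ at some point where $b>0$. Both functions vanish where $b=0$. So the maximum of $y-y'$ over $\{b\ge0\}$ is attained at some $x$ with $b(x)>0$. At $x$ we have $y\ge y'$, the gradients have a common value $q$, and the Hessians satisfy $Q\le Q'$.

On a convex neighborhood of $z=0$, $\eps=0$, the function $F$ is nonincreasing in $Q$ by (F2) and increasing in $y$ by (F1). By \eqref{eq-y}, $0<y'(x)\le4\eps'b(x)$. At this value of its argument $y$, we have $F_\eps=y'\varphi_\eps-2b(x)<0$ when $\bar\eps$ is small. Therefore
\[
0=F(x,y,q,Q,\eps)\ge F(x,y',q,Q',\eps)>F(x,y',q,Q',\eps')=0,
\]
a contradiction. Nothing is removed from $\Theta$ where $b\le0$, so the inclusion follows. \qed

\subsection{Proof of Proposition \ref{prp-lc}}\label{app-lc}

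Write $\theta=(t,z)\in\R\times\R^2$; in this proof $z$ denotes the last two coordinates. For a menu of lotteries, let $L(\theta):=\inf\E|a-\theta|^2$ be the agent's loss. Then $\sqrt L$ is 1-Lipschitz. By the envelope theorem, the principal's loss is $L-\partial_tL+1$ almost everywhere. A deterministic incentive-compatible mechanism has $L=L_D:=\dist(\cdot,D)^2$, where $D$ is the closure of its range.

We use two facts. First, a locally bounded sequence of distance functions of closed sets has a subsequence that converges locally uniformly to the distance function of a closed set. Second, if convex functions converge uniformly, their gradients converge almost everywhere.

\subsubsection*{Step 1: A planar screening objective}

Let $Y_0\subset\R^2$ be the closed disk of radius $3$ around $0$, and let $\e_1,\e_2,\e_3$ be unit vectors that sum to zero. Let $\mathcal V$ be the set of convex functions $V$ on $Y_0$ with $V(0)=0$ and $|\nabla V|=1$ almost everywhere. It is compact in the uniform norm. Define
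\begin{align*}
V^*(\zeta)&:=\max\{\e_1\cdot\zeta,\ \e_2\cdot\zeta,\ \e_3\cdot\zeta,\ 1\}-1,\\
\ell(V)&:=\sum_i\big[V(2\e_i)-V(\e_i)\big]-\sum_i\big[V(-2\e_i)-V(0)\big].
\end{align*}
Every convex 1-Lipschitz $V$ has $\ell(V)\le3$, and $\ell(V^*)=3$.

Suppose such a $V$ has $\ell(V)=3$. The second sum is then zero, so $V$ is affine on the triangle with vertices $-2\e_i$. Also $V(2\e_i)=V(\e_i)+1$, where $\e_i$ is the midpoint of a side of this triangle. The Lipschitz bound gives
\[
V(\e_i+\tau\e_i^\perp)\ge V(\e_i)+1-\sqrt{1+\tau^2}\quad\text{for small }\tau .
\]
So $V$ has zero slope along each side. It is therefore constant on the triangle, and $V\notin\mathcal V$. By compactness, $\max_{\mathcal V}\ell<3$.

Replace the point masses in $\ell$ by narrow smooth bumps. This gives a smooth function $\chi$ on $Y_0$ with $\int\chi=0$ and
\begin{equation}\label{eq-gap}
W^*:=\int\chi V^*\ >\ W:=\max_{V\in\mathcal V}\int\chi V\ \ge\ 0 .
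\end{equation}
The last inequality holds because $\mathcal V$ contains the linear functions $\pm\,\e_1\cdot\zeta$.

\subsubsection*{Step 2: A limit problem in which a veto helps}

For $\eta\in(0,1)$ let $Y:=\eta Y_0$ and
\[
K(L):=\int_0^\infty e^{-t}\int_{Y_0}\chi(\zeta)\,L(t,\eta\zeta)\,d\zeta\,dt .
\]
We show that, for small $\eta$, there is a menu of veto lotteries that contains the sure options $\{0\}\times Y$ and whose loss $L^*$ satisfies
\begin{equation}\label{eq-limit}
K(L^*)<K(L_D)\quad\text{for every closed }D\supset\{0\}\times Y .
\end{equation}

Define
\[
V_t(\zeta):=\frac{L(t,0)+\eta^2|\zeta|^2-L(t,\eta\zeta)}{2\eta},\qquad \Phi(L):=\int_0^\infty e^{-t}\int\chi V_t\,d\zeta\,dt .
\]
Then $K=-2\eta\Phi$ plus a constant that does not depend on $L$. The function $V_t$ is convex and $V_t(0)=0$. Its gradient, where it exists, consists of the last two coordinates of the mean option chosen by type $(t,\eta\zeta)$.

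Let $\mathcal C$ be the family of closed sets $\Xi\subset\R\times[0,\infty)$ that contain the origin. For almost every $t\ge0$, the point of $\Xi$ nearest to $(t,0)$ is unique. Indeed, the derivative of the squared distance in $t$ determines its first coordinate, and the distance then determines the second. Call the second coordinate $s_\Xi(t)\in[0,t]$, and let
\[
\bar s:=\sup_{\Xi\in\mathcal C}\int_0^\infty e^{-t}s_\Xi(t)\,dt\in(0,1].
\]

\paragraph{Deterministic menus.}
Take $\eta\to0$ and closed sets $D_\eta\subset\R\times\R^2$ that contain the origin. Along a subsequence, the folded sets $\{(a,|c|):(a,c)\in D_\eta\}$ converge to some $\Xi\in\mathcal C$, in the sense of distance functions.

Fix $t$ such that $(t,0)$ has a unique nearest point in $\Xi$. An option $(a,c)\in D_\eta$ nearest to $(t,\eta\zeta)$ is within $6\eta$ of being nearest to $(t,0)$. So $|c|\to s_\Xi(t)$, uniformly in $\zeta$. Every uniform limit point of $V_t$ therefore lies in $s_\Xi(t)\mathcal V$, and $\limsup\int\chi V_t\le Ws_\Xi(t)$. Since $|c|\le2t+6$, Fatou's lemma applies. We conclude that
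\[
\limsup_{\eta\to0}\ \sup_{D\ni0}\Phi(L_D)\le W\bar s .
\]

\paragraph{A veto menu.}
By \eqref{eq-gap}, some $\Xi\in\mathcal C$ has $W^*\int e^{-t}s_\Xi>W\bar s$. We may take $\Xi$ finite. Indeed, along increasing finite subsets with dense union, the nearest points converge for almost every $t$, and dominated convergence applies.

Offer all options in $\{0\}\times Y$. For each $(a,0)\in\Xi$, offer $(a,0,0)$. For each $(a,s)\in\Xi$ with $s>0$, offer the three options $(a,s\e_i)$ and a lottery with mean $\mu=(a,0,0)$ and total variance $s^2-2\eta s$, which is positive for small $\eta$. This lottery can be a veto lottery. Choose $a_0$ with probability $\varrho/(1+\varrho)$, and $\mu+\varrho(\mu-a_0)$ otherwise. The mean is $\mu$, and the variance $\varrho|\mu-a_0|^2$ can take any positive value because $\mu\neq a_0$.

Fix $t$ such that $(t,0)$ has a unique nearest point $(a,s)\in\Xi$. For small $\eta$, all types $(t,\eta\zeta)$ choose among the offers attached to that point, where $\{0\}\times Y$ is attached to the origin. If $s>0$, direct substitution gives $V_t=sV^*$. If $s=0$, then $V_t\to0$. By dominated convergence,
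\[
\Phi(L^*)\to W^*\int_0^\infty e^{-t}s_\Xi(t)\,dt>W\bar s .
\]
This proves \eqref{eq-limit}. Fix such an $\eta$.

\subsubsection*{Step 3: A log-concave prior}

Let $\psi(z):=\eta^{-2}e^{|z|^2}\chi(z/\eta)$ and $C_0:=\max_Y|\nabla\psi|^2$. For $\delta>0$ let $T:=\delta^{-1/2}$. On $[0,T]\times Y$, consider the density proportional to $e^{-t}h(t,z)$, where
\[
h(t,z):=\exp\big(-|z|^2+\delta t\,\psi(z)-C_0\delta^2t^2\big).
\]
The Hessian of $\log h$ has $tt$ entry $-2C_0\delta^2$ and $tz$ block $\delta\nabla\psi$. For small $\delta$, its $zz$ block is at most $-I$. It is then negative semidefinite, so the density is log-concave.

Up to a positive affine transformation, the principal's expected loss is
\begin{align*}
\Lambda_\delta(L)&:=\int_0^T\!\!\int_Y(L-\partial_tL)\,e^{-t}h\\
&=I(L)-e^{-T}\int_YL(T,z)h(T,z)\,dz+\int_0^T\!\!\int_YL\,e^{-t}\big(\delta\psi-2C_0\delta^2t\big)h,
\end{align*}
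where $I(L):=\int_YL(0,z)e^{-|z|^2}dz\ge0$ and we have integrated by parts in $t$. Because $\sqrt L$ is 1-Lipschitz, $L(t,z)\le C(1+I(L))(1+t^2)$ on $[0,\infty)\times Y$. Also $he^{|z|^2}\to1$ uniformly on $[0,T]\times Y$ as $\delta\to0$. Hence, uniformly over menus,
\[
\Lambda_\delta(L)=I(L)+\delta K(L)+o(\delta)\,(1+I(L)),\qquad |K(L)|\le C(1+I(L)).
\]
Note that $I(L^*)=0$.

We claim that $\inf_D\Lambda_\delta(L_D)>\Lambda_\delta(L^*)$ for small $\delta$. If not, there are $\delta\to0$ and sets $D_\delta$ with $\Lambda_\delta(L_{D_\delta})\le\Lambda_\delta(L^*)+\delta^2$. The last display gives first $I(L_{D_\delta})=O(\delta)$, and then $K(L_{D_\delta})\le K(L^*)+o(1)$. Along a subsequence, $L_{D_\delta}$ converges locally uniformly to some $L_D$. By dominated convergence, $I(L_D)=0$ and $K(L_D)\le K(L^*)$. The first relation means $D\supset\{0\}\times Y$, so the second contradicts \eqref{eq-limit}.

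Finally, fix such a $\delta$. Condition the prior on a convex body with smooth boundary that lies in $[0,T]\times Y$ and has probability close to one. This preserves log-concavity. The square root of the principal's loss in any state is within $1$ of $\sqrt L$, and $\sqrt L$ is 1-Lipschitz. So there is a constant $C_1$ such that every delegation set is either worse than the veto menu by at least $1$ in all states, or has loss at most $C_1$ in all states. For sets of the second kind, and for the veto menu, expected losses are uniformly continuous in the prior with respect to total variation. The strict gap therefore survives. \qed

\end{document}
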